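# Parameterized Trade-Offs for Problems in P after SETH, 3SUM, and APSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heeger, Nichterlein, and Niedermeier [STACS 2023] used fine-grained cross-compositions to rule out running times $O(n^\gamma+\ell^\beta)$ under SETH, the 3SUM hypothesis, and the APSP hypothesis. All three hypotheses were refuted in 2026. We prove bounds that need none of them.

- **Planar Motion Planning.** For $1<\gamma<2$, the tight bound $\beta\ge\gamma/(\gamma-1)$ follows from the Orthogonal Vectors hypothesis in moderate dimension. So do the same bounds for Longest Common (Increasing) Subsequence and Discrete Fréchet Distance.
- **2nd Shortest Path, lower bound.** The trade-off for the directed feedback vertex set number was left open. We show that it equals that of a lopsided Negative Triangle problem, up to a factor of three in its parameters. The resulting lower bound is stronger than the earlier one, whatever the true exponent of Negative Triangle is.
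- **2nd Shortest Path, upper bound.** No algorithm has $\gamma<2$. As $\gamma\to2$ from above, we achieve $\beta=O\big((\gamma-2)^{-1/2}\log\frac1{\gamma-2}\big)$. Hence no lower bound of the hyperbolic form $\beta\ge c/(\gamma-2)$ is true.

The algorithm rests on a new data structure for thin matrix products. It also yields the $(\min,+)$-product of an $n\times n^\kappa$ and an $n^\kappa\times n$ matrix in $n^{2+O(\kappa^2\log^2(1/\kappa))}$ time.

## 1 Introduction

Consider moving a rod among $n$ line segments in the plane. Quadratic time suffices, and $\widetilde O(n\ell)$ time suffices if every segment has at most $\ell$ others within one rod length [SS87]. A case distinction turns the second bound into $\widetilde O(n^\gamma+\ell^{\gamma/(\gamma-1)})$ for every $\gamma>1$. Can the exponent of $\ell$ be lowered?

Heeger, Nichterlein, and Niedermeier [HNN23] gave a general method for answering such questions negatively. They split an instance of a hard problem into many small ones and combine these into one instance with a small parameter. They obtained tight trade-offs for problems on strings, curves, and graphs. The only application without a matching algorithm was 2nd Shortest Path.

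The hypotheses behind these results have since fallen. Alman and Vassilevska Williams [AV26] refuted the 3SUM and APSP hypotheses, and a subexponential algorithm for $k$-SAT [OAI26] refutes SETH. The bounds of [HNN23] for Negative Triangle and 2nd Shortest Path are therefore false as stated, and the bound for the rod has lost its support.

In this work we state trade-offs as unconditional inequalities between exponents. We restore the bounds for strings, curves, and the rod, and we characterize the remaining case of 2nd Shortest Path.

### 1.1 Related work

Parameterized lower bounds for the two string problems were first shown by Bringmann and Künnemann [BK18] and by Duraj, Künnemann, and Polak [DKP19]. The 3SUM-hardness of Planar Motion Planning is due to Gajentaan and Overmars [GO95]. Fischer [Fis26a] based many formerly 3SUM-hard geometric problems on a hypothesis about arithmetic progressions, which has now been refuted too [Fis26b]. We know of no earlier reduction from Orthogonal Vectors to Planar Motion Planning.

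The Orthogonal Vectors hypothesis in moderate dimension [GIKW19] is, to our knowledge, still open. It follows from the hardness of CNF-SAT with polynomially many clauses of unbounded width [Wil05]. The algorithm of [OAI26] is for bounded width.

**Thin matrix products.** The algorithm of [AV26] computes selected entries of the product of an $N\times D$ and a $D\times N$ matrix, building on an identity of Schönhage [Sch81]. Majdoddin [Maj26] enlarged the admissible range of $D$. Chan et al. [CIMY26] found a different route for 3SUM, in which a larger base lowers the query cost.

Closest to our construction is the work of Karingula and Lovett [KL26]. They write each output as a sum of shared products along a coordinate line, minus a private product. For $N\ge D^{O(\delta^{-2})}$, they compute a set $W$ of entries in $\widetilde O(D^\delta N\sqrt{|W|})$ time after preparing the inputs, and they ask whether the loss $D^\delta$ can be reduced. We obtain $\widetilde O(N^2/D+|W|D^\delta)$ time for $N\ge D^{O(\delta^{-1}\log^2(1/\delta))}$.

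### 1.2 Our Results & Technique

For a problem $\mathcal P$, let $\tau_{\mathcal P}$ be the infimum of all $e$ such that $\mathcal P$ is solvable in $O(n^e)$ time. For Orthogonal Vectors (OV) in dimension $d$, we allow $n^ed^{O(1)}$ time. We write $\tau_\triangle$ for the exponent of Negative Triangle, so $2\le\tau_\triangle<3$ [AV26].

For a parameterized problem $\mathcal Q$ and $\kappa>0$, let $e_{\mathcal Q}(\kappa)$ be the infimum of all $e\ge1$ with the following property: given $N$, instances with $n\le N$ and $\ell\le N^\kappa$ can be solved in $O(N^e)$ time. This function encodes the achievable pairs $(\gamma,\beta)$; see Observation 2.1. We abbreviate 2nd Shortest Path as 2SP and Lopsided Negative Triangle as LNT (definitions in Section 1.3).

**Theorem 1.1.** *Let $0<\kappa\le1$.*

**(a)** *If $\mathcal Q$ is Planar Motion Planning, Longest Common (Increasing) Subsequence, or Discrete Fréchet Distance, then*
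$$\frac{\tau_{\rm OV}}2\,(1+\kappa)\le e_{\mathcal Q}(\kappa)\le1+\kappa .$$

**(b)** *We have*
$$\max\{2,\ \tau_\triangle-1+\kappa\}\le e_{\rm LNT}(\kappa)\le e_{\rm 2SP}(\kappa)\le2+\kappa .$$
*If $\kappa\le1/6$, then also $e_{\rm 2SP}(\kappa)-2\le\frac13\,(e_{\rm LNT}(3\kappa)-2)$.*

**(c)** *As $\kappa\to0$, both $e_{\rm LNT}(\kappa)$ and $e_{\rm 2SP}(\kappa)$ are at most $2+O(\kappa^2\log^2(1/\kappa))$.*

Table 1 translates the theorem into running times.

**Table 1.** Bounds on running times $O(n^\gamma+\ell^\beta)$. The first two rows are for $1<\gamma<2$ and are tight.

| Problem | [HNN23] | This work |
|---|---|---|
| Planar Motion Planning | $\beta\ge\frac\gamma{\gamma-1}$ under 3SUM | the same if $\tau_{\rm OV}=2$ |
| Subsequence problems, Fréchet | $\beta\ge\frac\gamma{\gamma-1}$ under SETH | the same if $\tau_{\rm OV}=2$ |
| 2SP, lower bound | $\beta\ge\frac{2\gamma}{\gamma-1}$ under APSP | $\gamma\ge2$, and $\beta\ge\frac{\gamma}{\gamma+1-\tau_\triangle}$ if $\gamma<\tau_\triangle$ |
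| 2SP, upper bound | none | $\beta=O\big((\gamma-2)^{-1/2}\log\frac1{\gamma-2}\big)$ as $\gamma\to2$ |

Read with the true exponent, the reduction of [HNN23] gives $e_{\rm 2SP}(\kappa)\ge\tau_\triangle(1+2\kappa)/3$. Our bound $\tau_\triangle-1+\kappa$ is larger by $(1-\kappa)(2\tau_\triangle/3-1)$, which is positive for every $\kappa<1$.

Part (c) does not follow from the earlier algorithms for thin products. Using [KL26, Corollary 2.2] in our proof gives only $2+O\big(\kappa\log\log(1/\kappa)/\log(1/\kappa)\big)$.

**Technique.** For (a), the rod selects a pair of vectors by passing through two holes. It then pivots, and its tips scan the two vectors in step. For (b), we replace the composition by many separate lopsided instances, and conversely reduce 2SP to shortest paths in an acyclic graph.

For (c), we keep the shared and private products of [AV26, KL26], but replace coordinate lines by subgroups indexed by an error-correcting code. This allows exponentially many directions instead of linearly many. The use of frequencies is inspired by matching vector codes [DGY11] and Nisan–Wigderson designs [NW94].

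**Scope.** The abstract threshold in [HNN23, Theorem 2.4] cannot be raised if $\tau_{\rm OV}=2$. We strengthen its consequences, and Section 2 is only bookkeeping. The bounds for strings and curves reuse the compositions of [HNN23]. Our constants are too large to improve the exponent of APSP. We prove nothing new about Negative Triangle or Triangle Collection parameterized by component size.

### 1.3 Preliminaries and Notation

We write $[n]=\{1,\dots,n\}$, and logarithms are binary. Algorithms run on a word RAM and may be randomized with bounded error. Weights are polynomially bounded integers, and running time claims are meant for every fixed polynomial bound. Graphs have no loops or parallel arcs.

**Orthogonal Vectors.**
*Input:* Two sets of $n$ vectors in $\{0,1\}^d$.
*Question:* Is some vector of the first set orthogonal to some vector of the second?

**Planar Motion Planning.**
*Input:* $n$ pairwise disjoint, closed, axis-parallel segments, and a start and a goal position of a rod.
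*Question:* Can the rod translate and rotate from start to goal without meeting a segment?
*Parameter:* The largest number of segments within one rod length of a segment.

**2nd Shortest Path.**
*Input:* An $n$-vertex digraph with nonnegative weights, vertices $s$ and $t$, and a threshold.
*Question:* Is the weight of the second shortest simple $s$-$t$-path at most the threshold?
*Parameter:* The minimum size of a directed feedback vertex set (DFVS), that is, a vertex set meeting all cycles.

**Lopsided Negative Triangle.**
*Input:* A complete tripartite graph with edge weights $\operatorname{wt}$ and parts $I,J,K$, where $|I|=|J|=n$.
*Question:* Does some triangle have negative weight?
*Parameter:* $\ell=|K|$.

The subsequence problems are parameterized by solution size and Discrete Fréchet Distance by maximum shift, exactly as in [HNN23].

**Hypothesis 1 (OV in moderate dimension).** $\tau_{\rm OV}=2$.

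## 2 Framework

We first relate additive running times to the function $e_{\mathcal Q}$. As in [HNN23], the bound $\ell$ is part of the instance.

**Observation 2.1.** *An $O(n^\gamma+\ell^\beta)$-time algorithm for $\mathcal Q$ with $\gamma\ge1$ implies $e_{\mathcal Q}(\gamma/\beta)\le\gamma$. Conversely, $e_{\mathcal Q}(\kappa)<\gamma$ implies an $O(n^\gamma+\ell^{\gamma/\kappa})$-time algorithm.*

*Proof.* The first claim is immediate. For the second, take $N=\max\{n,\lceil\ell^{1/\kappa}\rceil\}$. ∎

Our reductions may output many instances. Below, $d$ is the dimension if $\mathcal P$ is OV, and $d=1$ otherwise.

**Definition 2.2 (split reduction).** An *$(a,c,\kappa)$-split reduction* from $\mathcal P$ to $\mathcal Q$ with *cost* $s$ maps an instance of size $n$ to $O(n^c)$ instances of $\mathcal Q$ in $n^s(d\log n)^{O(1)}$ time, such that:

1. the input is a yes-instance if and only if some output is;
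2. for some $N\le n^a(d\log n)^{O(1)}$, every output has size at most $N$ and parameter at most $N^\kappa$.

**Proposition 2.3.** *Such a reduction implies $\tau_{\mathcal P}\le\max\{s,\ c+a\,e_{\mathcal Q}(\kappa)\}$.*

*Proof.* Solve every output, with $O(\log n)$ repetitions to reduce the error. ∎

An $\alpha$-OR-decomposition followed by a $(\nu,\mu)$-OR-cross-composition, as defined in [HNN23], is the special case
$$c=0,\qquad a=\frac{\alpha}{1+\kappa(\alpha-\nu)/\mu}.$$
For $\kappa=\gamma/\beta$, the inequality $a\gamma<\alpha$ is exactly their condition $\beta<\frac{\gamma(\alpha-\nu)}{(\gamma-1)\mu}$.

## 3 Source problems

### 3.1 Orthogonal Vectors

We say that OV *composes into* $\mathcal Q$ if the following is possible. Given $t$ instances of OV with $q$ vectors per set and dimension $d$, we compute one instance of $\mathcal Q$ that is a yes-instance if and only if one of them is. The running time and output size are at most $tq\,(d\log(tq))^{O(1)}$, and the parameter is at most $q\,(d\log(tq))^{O(1)}$.

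The next lemma is the argument of [HNN23], with the exponent made explicit.

**Lemma 3.1.** *If OV composes into $\mathcal Q$, then $e_{\mathcal Q}(\kappa)\ge\tau_{\rm OV}(1+\kappa)/2$ for $0<\kappa\le1$.*

*Proof.* Let $a=2/(1+\kappa)$ and $q=\lceil n^{a\kappa}\rceil$. Cut both sets into groups of $q$ vectors, filling up with duplicates, and compose all $t=\lceil n/q\rceil^2$ pairs of groups. Since $tq=O(n^a)$, this is an $(a,0,\kappa)$-split reduction of cost $a$. Apply Proposition 2.3. ∎

### 3.2 Lopsided Negative Triangle

**Lemma 3.2.** *For $0<\kappa\le1$, we have $e_{\rm LNT}(\kappa)\ge\max\{2,\tau_\triangle-1+\kappa\}$.*

*Proof.* To distinguish the all-zero weighting from one with a single negative edge between $I$ and $J$, an algorithm must read $\Omega(n^2)$ weights. This gives the first bound.

For the second, make a Negative Triangle instance complete and tripartite by copying its vertex set three times and giving non-edges a large weight. Cut one part into groups of $\lfloor n^\kappa\rfloor$ vertices. This is a $(1,1-\kappa,\kappa)$-split reduction of cost $3-\kappa$, and $3-\kappa\le1-\kappa+e_{\rm LNT}(\kappa)$ by the first bound. ∎

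We now turn to the algorithm. Its main ingredient is the following data structure.

**Theorem 3.3.** *There is an absolute constant $c$ such that the following holds for every fixed multiple $w\ge512$ of $16$. Let $X\in\{0,1\}^{N\times D}$ and $Y\in\{0,1\}^{D\times N}$ with $N\ge D^{cw\log w}$. After deterministic preprocessing in $\widetilde O(N^2/D)$ time, any entry of $XY$ can be computed in $\widetilde O(D^{c\log w/w})$ time.*

We need a multiplication rule for small matrices $U$ and $V$. Here a *product* is a linear form in $U$ times a linear form in $V$.

**Lemma 3.4.** *Let $w$ be as above, $m\ge1$, $r=w+1$, and $S=2^{wm/16}$. Let $\mathbb F$ be a field with a primitive $r$-th root of unity $\zeta$. There are integers*
$$n_0\le r^{201wm},\qquad d_0\le r^{2m},\qquad 1\le d_1\le d_0/9^m$$
*and a list of at most $n_0^2/S$ shared products with the following property. For $U\in\mathbb F^{n_0\times d_0}$ and $V\in\mathbb F^{d_0\times n_0}$, every entry of $UV$ is a linear combination of $r^{2m}$ shared products, minus a sum of $d_1$ further products, called private. The rule can be computed with $n_0^{O(1)}$ operations.*

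*Proof.* Note that $r^{2m}\le S$.

**A code.** Consider words $\lambda\colon[m]\times[w]\to[200]$. The fraction of words that agree with a given word in at least $wm/16$ positions is at most
$$\binom{wm}{wm/16}200^{-wm/16}\le\Big(\frac{16\mathrm e}{200}\Big)^{wm/16}\le S^{-2}.$$
Hence we can greedily choose a set $\Lambda$ of $S^2$ words, any two of which agree in at most $wm/16$ positions.

**Subgroups and frequencies.** Identify $\mathbb Z_r$ with $\{0,\dots,w\}$, and let $\Gamma=\mathbb Z_r^{[m]\times[w]\times[200]}$. For $\lambda\in\Lambda$ and $s,b\in\mathbb Z_r^m$, define two elements of $\Gamma$:

- $v_\lambda(s)$ has the entry $s_g$ at position $(g,h,\lambda(g,h))$, for all $g$ and $h$;
- $u_{\lambda,b}$ has the entry $1$ at position $(g,h,\lambda(g,h))$, for all $g$ and all $h\le b_g$.

All other entries are zero. Let
$$\Phi=\Big\{b\in\{0,\dots,w\}^m:\sum_gb_g\le wm/16\Big\},\qquad\Psi=\mathbb Z_r^m\setminus\Phi .$$
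We have $\langle u_{\lambda',b},v_\lambda(s)\rangle=\langle b',s\rangle$, where $b'_g$ counts the $h\le b_g$ with $\lambda(g,h)=\lambda'(g,h)$. Therefore
$$b'=b\ \text{ if }\lambda'=\lambda,\qquad b'\in\Phi\ \text{ if }\lambda'\ne\lambda. \tag{1}$$
Moreover,
$$|\Phi|\le\binom{wm/16+m}{m}\le\big(\mathrm e(w/16+1)\big)^m\le(r/4)^m,$$
so $|\Psi|\ge(4^m-1)|\Phi|\ge3^m|\Phi|$. Set $d_0=|\Psi|^2$ and $d_1=|\Phi|^2$.

The image of $v_\lambda$ is a subgroup of order $r^m$. Number its $|\Gamma|/r^m$ cosets, and let $i_\lambda(\alpha)$ be the number of the coset containing $\alpha\in\Gamma$.

**The shared products.** Set $n_0=S|\Gamma|/r^m$. Index the rows of $U$ and the columns of $V$ by pairs $(z,i)$, where $z\in[S]$ and $i$ is a coset number. Index the inner dimension by $\Psi\times\Psi$.

Identify $\Lambda$ with $[S]^2$. For $\lambda=(z,z')$, let $x_{\lambda,i}$ be row $(z,i)$ of $U$, and let $y_{\lambda,j}$ be column $(z',j)$ of $V$. The entries of $UV$ are then the inner products $\langle x_{\lambda,i},y_{\lambda,j}\rangle$.

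For $\alpha,\beta\in\Gamma$, define the linear forms
$$F(\alpha,\beta)=\sum_{\lambda\in\Lambda}\sum_{a,b\in\Psi}x_{\lambda,i_\lambda(\alpha)}[a,b]\;\zeta^{\langle u_{\lambda,b},\beta\rangle-\langle u_{\lambda,a},\alpha\rangle},$$
$$G(\alpha,\beta)=\sum_{\lambda\in\Lambda}\sum_{a,b\in\Psi}y_{\lambda,i_\lambda(\beta)}[a,b]\;\zeta^{\langle u_{\lambda,a},\alpha\rangle-\langle u_{\lambda,b},\beta\rangle}.$$
The shared products are the $F(\alpha,\beta)G(\alpha,\beta)$. Their number is $|\Gamma|^2=n_0^2r^{2m}/S^2\le n_0^2/S$.

**Recovering an entry.** Fix $\lambda,i,j$, and choose $\alpha_0,\beta_0$ in the cosets numbered $i$ and $j$. Let $f(s,t)$ and $g(s,t)$ be the values of $F$ and $G$ at $(\alpha_0+v_\lambda(s),\,\beta_0+v_\lambda(t))$. They have unique expansions over $a,b\in\mathbb Z_r^m$,
$$f(s,t)=\sum_{a,b}\hat f(a,b)\,\zeta^{\langle b,t\rangle-\langle a,s\rangle},\qquad g(s,t)=\sum_{a,b}\hat g(a,b)\,\zeta^{\langle a,s\rangle-\langle b,t\rangle},$$
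whose coefficients are linear forms in $U$ and $V$, respectively. Orthogonality of characters gives
$$r^{-2m}\sum_{s,t}f(s,t)g(s,t)=\sum_{a,b}\hat f(a,b)\hat g(a,b). \tag{2}$$

Put $\theta_{ab}=\zeta^{\langle u_{\lambda,b},\beta_0\rangle-\langle u_{\lambda,a},\alpha_0\rangle}$. By (1), the summands belonging to $\lambda$ contribute only at $(a,b)\in\Psi\times\Psi$. There they contribute $\theta_{ab}\,x_{\lambda,i}[a,b]$ to $\hat f$ and $\theta_{ab}^{-1}y_{\lambda,j}[a,b]$ to $\hat g$.

Again by (1), a summand of $f$ belonging to $\lambda'\neq\lambda$ is a function of $s$ times $\zeta^{\langle b',t\rangle}$ with $b'\in\Phi$. So it affects $\hat f(a,b)$ only for $b\in\Phi$. Symmetrically, such a summand of $g$ affects $\hat g(a,b)$ only for $a\in\Phi$.

It follows that $\hat f$ vanishes on $\Phi\times\Psi$ and $\hat g$ vanishes on $\Psi\times\Phi$. On $\Psi\times\Psi$, their product is $x_{\lambda,i}[a,b]\,y_{\lambda,j}[a,b]$. Thus (2) becomes
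$$\langle x_{\lambda,i},y_{\lambda,j}\rangle=r^{-2m}\sum_{s,t}f(s,t)g(s,t)-\sum_{a,b\in\Phi}\hat f(a,b)\hat g(a,b),$$
which has the required form. Every set enumerated above has size $n_0^{O(1)}$. ∎

*Proof of Theorem 3.3.* We may assume that $D$ is large in terms of $w$, since otherwise direct queries take constant time. Work modulo a prime in $(D,2D]$ that is congruent to $1$ modulo $r$. It exists by the prime number theorem for arithmetic progressions, and the residues determine the entries of $XY$.

Apply Lemma 3.4 with $m=\lceil32\log D/w\rceil$. Then
$$S\ge D^2,\qquad n_0\le D^{O(\log w)},\qquad r^{2m}\le D^{O(\log w/w)},\qquad 4^m\ge D^{64/w},$$
with absolute constants in the exponents. Pad $N$ to a multiple of $n_0^w$. For large $c$, this at most doubles $N$.

**Preprocessing.** We build a recursion tree whose root is the pair $(X,Y)$. Consider a node with outer dimension $N'$ and inner dimension $E\le D$. If $E<d_0$, it is a leaf.

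Otherwise, let $E'=\lceil E/d_0\rceil\le2E/d_0$ and pad the inner dimension to $d_0E'$. View the matrices as $n_0\times d_0$ and $d_0\times n_0$ arrays of blocks of sizes $(N'/n_0)\times E'$ and $E'\times(N'/n_0)$. The rule is bilinear, so it applies to blocks. Compute and store all shared block products by naive multiplication.

For each of the $n_0^2$ output blocks, the sum of its private products is a single matrix product. Its inner dimension is $d_1E'\le2E/9^m\le E/4^m$. These $n_0^2$ products are the children of the node. The tree has depth at most $w$, because $4^m\ge D^{64/w}$.

At depth $h$, there are at most $n_0^{2h}$ nodes, each of outer dimension $N/n_0^h$. Their shared products cost $O(N^2D/S)=O(N^2/D)$ in total. Forming the linear combinations of blocks costs $ND\,n_0^{w+O(1)}$ over the whole tree. This is at most $N^2/D$ for large $c$.

**Queries.** At an inner node, locate the output block of the requested entry. Read the corresponding position in $r^{2m}$ stored products, and continue in one child. At a leaf, compute an inner product of length less than $d_0\le r^{2m}$. The total time is $\widetilde O(wr^{2m})$. ∎

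The reduction to thin products below uses standard scaling and hashing [VW13, VX20, AV26].

**Proposition 3.5.** *As $\kappa\to0$, we have $e_{\rm LNT}(\kappa)\le2+O(\kappa^2\log^2(1/\kappa))$. Within this time, one can find all pairs in $I\times J$ that lie in a negative triangle.*

*Proof.* Pad with heavy edges so that $n=N$ and $\ell=\lfloor N^\kappa\rfloor$. Let $M=N^{O(1)}$ bound the absolute weights.

For a triangle with weights $x,y,z$, let $\Sigma_h=\lfloor x/2^h\rfloor+\lfloor y/2^h\rfloor+\lfloor z/2^h\rfloor$ for $0\le h\le\lceil\log M\rceil$. We claim that $x+y+z<0$ if and only if $\Sigma_0\in\{-1,-2\}$ or some $\Sigma_h\in\{-3,-4\}$.

The condition is sufficient because $x+y+z<2^h(\Sigma_h+3)$. For necessity, suppose $\Sigma_0\le-3$ and take the largest $h$ with $\Sigma_h\le-3$. If $h$ is the last index, then $\Sigma_h=-3$. Otherwise $\Sigma_h\ge2\Sigma_{h+1}\ge-4$.

So it suffices to solve $O(\log N)$ problems of the following kind: find all pairs $(i,j)$ that lie in a triangle of weight zero.

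Pick a random prime $p\le\ell^2$. For each $\rho\in\mathbb Z_p$, define 0/1-matrices with inner index set $K\times\mathbb Z_p$ by
$$X[i,(k,\sigma)]=[\operatorname{wt}(i,k)\equiv\sigma],\qquad Y_\rho[(k,\sigma),j]=[\sigma+\rho+\operatorname{wt}(k,j)\equiv0].$$
For $\rho\equiv\operatorname{wt}(i,j)$, the entry $(XY_\rho)[i,j]$ counts the triangles through $i$ and $j$ whose weight is divisible by $p$.

If none of these triangles has weight zero, then only $O(\ell\log N)$ of the $\Omega(\ell^2/\log\ell)$ primes make the entry positive. Thus $O(\log N)$ independent primes classify all pairs correctly with high probability.

Pad the inner dimension to $D=\ell^3$. Choose the largest multiple $w$ of $16$ with $3c\kappa w\log w\le1$, so that $w=\Theta(1/(\kappa\log(1/\kappa)))$. By Theorem 3.3, the $p$ data structures and the $N^2$ queries take time
$$\widetilde O\big(pN^2/D+N^2D^{c\log w/w}\big)\le N^{2+O(\kappa^2\log^2(1/\kappa))}.\qquad∎$$

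A simultaneous binary search on the weights between $I$ and $J$ gives the $(\min,+)$-product announced in the abstract.

## 4 Applications

### 4.1 String problems and Fréchet distance

For these problems, we only have to track the dimension.

**Lemma 4.1 ([HNN23, Sections 4.1 and 4.2]).** *OV composes into Longest Common Subsequence, Longest Common Increasing Subsequence, and Discrete Fréchet Distance.*

The statements in [HNN23] absorb the dimension into polylogarithmic factors. However, their proofs use the dimension only through the reductions of [ABW15, DKP19, Bri14]. These turn each input into strings or curves of length $q\,(d\log(tq))^{O(1)}$. The compositions concatenate the pieces, and the parameter is bounded by a constant times the length of the longest piece.

### 4.2 Computational Geometry

For the rod, we need a new reduction.

**Lemma 4.2.** *OV composes into Planar Motion Planning.*

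*Proof.* Consider $t$ instances with $q$ vectors per set and dimension $d$. Set
$$T=d+3,\quad H=2T(q+1),\quad\sigma=\frac1{200H},\quad\varepsilon=\frac{\sigma}{20H},\quad\rho=\frac{\varepsilon}{1000}.$$
The rod has length $2-1.5\sigma$. We first allow obstacles to touch and repair this at the end.

Let $\Pi$ be the union, over $g\in[t]$, of

- the *rooms* $[-8-(g\bmod2),\,-2]\times[10g,\,10g+10]$, and
- the *tunnels* $[-2,1]\times[10g+5-\varepsilon H,\ 10g+5+\varepsilon H]$.

The edges of the polygon $\Pi$ are obstacles, and each has length at most $10$. The rod is horizontal in its start and goal positions, with centers $(-5,15)$ and $(5,15)$.

In tunnel $g$, *height* $y$ means the ordinate $10g+5+\varepsilon y$. A *hole* at height $y$ is an open gap covering the heights $(y-0.01,y+0.01)$. A *bump* at height $y$ is a vertical obstacle covering the heights $[y-\frac14,y+\frac14]$.

Let $a_1,\dots,a_q$ and $b_1,\dots,b_q$ form instance $g$. Its tunnel receives:

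- a wall across it at $x=-1$, with *entry holes* at heights $Ti$ for $i\in[q]$;
- a wall across it at $x=0$, with *pivot holes* at heights $Th/2$ for $2\le h\le2q$;
- *exit holes* in its end wall $x=1$, at heights $Tj-d-1$ for $j\in[q]$;
- a bump at $x=-1+\sigma$ and height $Ti+k$ whenever $a_i[k]=1$;
- a bump at $x=1-\sigma$ and height $Tj-k$ whenever $b_j[k]=1$;
- bumps at $x=-1+2\sigma$ and heights $Ti-1$ for $i\in[q+1]$, called *stoppers*.

Suppose a rod of length at least $2-1.6\sigma$ lies in a tunnel, between $x=-1$ and $x=1$. Its vertical extent is at most $\sigma/10$, so its horizontal extent exceeds $2-2\sigma$. Consequently:

> (∗) The rod meets the lines $x=0$ and $x=-1+2\sigma$, and at least one of the lines $x=\pm(1-\sigma)$.

Let $u$ and $v$ be the heights of its supporting line at $x=-1$ and $x=1$. The height changes by at most $2H$ per unit of $x$. Hence it is within $0.02$ of $u$ at the left bumps and the stoppers, and within $0.02$ of $v$ at the right bumps.

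**Claim 4.3.** *If some instance contains orthogonal vectors $a_i,b_j$, then the rod can reach the goal.*

*Proof of claim.* Move through the rooms to the line with $u=Ti$ and $v=Tj$ in the corresponding tunnel. This line passes through the tunnel's mouth, an entry hole, and the pivot hole at height $T(i+j)/2$. It misses all bumps. Slide along it until the rod is strictly between $x=-1$ and $x=1$.

Now turn about the center of the pivot hole, so that $u=Ti+\delta$ and $v=Tj-\delta$, with $\delta$ going from $0$ to $d+1$. While $\delta\in[k-\frac12,k+\frac12]$ for $k\in[d]$, proceed as follows.

- If $a_i[k]=0$, keep the left tip at $x=-1+\sigma/4$. There is no bump on the left, and the rod does not reach $x=1-\sigma$.
- Otherwise $b_j[k]=0$. Keep the right tip at $x=1-\sigma/4$, which is safe by symmetry.

The line misses all bumps when $\delta\le\frac12$, when $\delta\ge d+\frac12$, and at half-integers. At those moments the rod can slide between the two positions. At $\delta=d+1$, slide out through the exit hole and move to the goal. ◁

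**Claim 4.4.** *If a rod of length in $[2-1.6\sigma,2)$ can move from the interior of a room to the outside of $\Pi$, then some instance contains orthogonal vectors.*

*Proof of claim.* Let $\theta_1$ be the first time at which the rod meets the boundary of $\Pi$. Then its right tip is in an exit hole, at a height within $0.01$ of $Tj-d-1$ for some $j$, and the rod lies in $x>-1$.

Let $\theta_0<\theta_1$ be the last earlier time at which the rod has a point with $x\le-1$. Then its left tip is in an entry hole of the same tunnel, at a height within $0.01$ of $Ti$ for some $i$.

During $[\theta_0,\theta_1]$, statement (∗) applies. By continuity, the rod stays in one pivot hole. So $|u+v-Th|\le0.02$ for a fixed $h$. Because of the stoppers, $u$ stays in $(Ti-1,\,Ti+d+2)$.

At time $\theta_1$, the value $u$ is within $0.03$ of $T(h-j)+d+1$. Hence $h-j=i$, and $u$ has taken every value $Ti+k$ with $k\in[d]$.

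When $u=Ti+k$, the value $v$ is within $0.02$ of $Tj-k$. If $a_i[k]=b_j[k]=1$, then by (∗) the rod would meet one of the two bumps. Thus $a_i$ and $b_j$ are orthogonal. ◁

**Separating the obstacles.** Split the horizontal obstacles at all points of contact. At each such *junction*, one vertical segment and one or two horizontal segments end.

Move a junction to the origin, and suppose its vertical segment comes from above; the other case is symmetric. Make three changes:

1. Extend the vertical segment down to $y=-\rho$.
2. Shorten the horizontal segments by $\rho/3$.
3. Add the cap $[-\rho,\rho]\times\{-2\rho\}$.

All obstacles are now disjoint. The changes lie within distance $3\rho$ of the junctions, so the motion of Claim 4.3 remains possible.

Consider a line through a removed point $(x,0)$ with $0<|x|<\rho/3$. Either it meets $\{0\}\times[-\rho,\rho]$, or it has $|dx/dy|<1/3$ and meets the cap. In both cases it meets an obstacle within distance $3\rho$ of $(x,0)$.

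So if the rod avoids the new obstacles, then the rod shortened by $3\rho$ at both ends avoids the old ones. Its length is at least $2-1.6\sigma$, and Claim 4.4 applies.

There are $O(tqd)$ segments, with coordinates of $O(\log(tqd))$ bits. Each segment is within one rod length of $O(1)$ rooms and tunnels, so the parameter is $O(qd)$. ∎

Combining Lemmas 3.1, 4.1, and 4.2 yields the lower bounds in Theorem 1.1(a). The upper bounds are the known $\widetilde O(n\ell)$-time algorithms collected in [HNN23]. With Observation 2.1, we obtain the following.

**Corollary 4.5.** *Assume Hypothesis 1, and let $1<\gamma<2$ and $\beta<\gamma/(\gamma-1)$. None of the four problems in Theorem 1.1(a) has an $O(n^\gamma+\ell^\beta)$-time algorithm.*

Indeed, we may increase $\beta$ so that $\beta\ge\gamma$. Such an algorithm would then give $1+\gamma/\beta\le\gamma$.

### 4.3 Graph Problems

We begin with the lower bound for 2SP. It applies the gadget of Vassilevska Williams and Williams [VW18] to a lopsided instance.

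**Lemma 4.6.** *For $0<\kappa\le1$, we have $e_{\rm LNT}(\kappa)\le e_{\rm 2SP}(\kappa)$.*

*Proof.* Let $K=[\ell]$, and suppose all weights have absolute value less than $M$. Put $\operatorname{wt}'=\operatorname{wt}+M$ and $W=6M$.

Create a path $s=p_0,p_1,\dots,p_\ell=t$ of weight zero. For $i\in I$, $j\in J$, and $k\in K$, add the arcs

- $p_{k-1}\to i$ of weight $(\ell-k)W+\operatorname{wt}'(k,i)$,
- $i\to j$ of weight $\operatorname{wt}'(i,j)$, and
- $j\to p_k$ of weight $kW+\operatorname{wt}'(j,k)$.

The graph has $O(n)$ vertices, and $\{p_1,\dots,p_\ell\}$ is a DFVS.

Every other simple $s$-$t$-path contains a detour $p_{k-1},i,j,p_{k'}$ with $k'\ge k$. For $k'>k$, the detour weighs more than $(\ell+1)W$. For $k'=k$, it weighs $\ell W+3M$ plus the weight of the triangle $kij$, which is less than $(\ell+1)W$. Each detour with $k'=k$ extends to a simple $s$-$t$-path of the same weight.

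Hence there is a negative triangle if and only if the second shortest path weighs at most $\ell W+3M-1$. ∎

For the converse, we first have to find a small DFVS. We use recursive separators as in [LR99] and a cut-matching game as in [KRV09, Lou10]. We include a proof because we know no reference with the required running time. It relies on two results.

- **Maximum flow [BCK+23].** With polynomially bounded integer capacities, an integral maximum flow and a minimum cut in a graph with $m$ arcs can be computed in $m^{1+o(1)}$ time.
- **Cut player [KRV09].** On a set of even size $z$, a randomized algorithm plays $O(\log^2z)$ rounds. In each round it outputs a bisection in $\widetilde O(z)$ time and receives an arbitrary perfect matching across it. With high probability, every set $Z$ with $|Z|\le z/2$ is left by at least $|Z|/2$ edges of these matchings in total.

**Lemma 4.7.** *In an $n$-vertex digraph with DFVS number $\ell$, a DFVS of size $\widetilde O(\ell)$ can be found with high probability in $n^{2+o(1)}$ time, without knowing $\ell$.*

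*Proof.* Let $R=O(\log^2n)$ bound the number of rounds of the cut player. Consider a strongly connected component $U$ with at least two vertices and DFVS number $\ell_U\ge1$. We show how to delete $O(R\ell_U)$ vertices so that every remaining component has at most $(1-\Omega(1/R))|U|$ vertices.

Add an isolated vertex if necessary, so that $z=|U|$ is even. Try the guesses $g=1,2,4,\dots$, each $O(\log n)$ times. If $z\le100Rg$, delete all of $U$. Otherwise, put $\Delta=z/(50R)$ and $C=\lfloor\Delta/g\rfloor\ge2$, and run the cut player.

Given a bisection $(A,B)$, compute a maximum flow from $A$ to $B$. Each vertex of $A$ supplies at most one unit, each vertex of $B$ absorbs at most one unit, and every vertex has capacity $C$. Compute a second flow from $B$ to $A$ in the same way.

Suppose one flow, say the first, has value less than $z/2-\Delta$. A minimum cut then consists of sets $A_0\subseteq A$, $B_0\subseteq B$, and $Z\subseteq U$ with
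$$|A_0|+|B_0|+C|Z|<z/2-\Delta .$$
After deleting $Z$, no path leads from $A\setminus(A_0\cup Z)$ to $B\setminus(B_0\cup Z)$. Both sets have more than $\Delta$ vertices, and $|Z|\le50Rg$. So we delete $Z$ and are done with $U$.

Otherwise, decompose both flows into unit walks, which takes $O(z^2)$ time. Add at most $\Delta$ arbitrary pairs to each, obtaining bijections $\pi\colon A\to B$ and $\pi'\colon B\to A$. Return $\pi$ to the cut player.

Now suppose $g\ge\ell_U$ and no round finds a small cut. Fix a minimum DFVS $F$ of $U$. Order $U$ so that $U\setminus F$ is sorted topologically, and let $U_1$ be the first half. Every walk from outside $U_1$ into $U_1$ meets $F$.

In one round, at most $2(Cg+\Delta)\le4\Delta$ pairs of $\pi\cup\pi'$ therefore enter $U_1$. Since $\pi\cup\pi'$ is a permutation, equally many leave it. So all returned matchings together have at most $8R\Delta<z/4$ edges between $U_1$ and its complement. This contradicts the guarantee of the cut player. Hence, with high probability, some guess $g\le2\ell_U$ succeeds.

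Recurse on the remaining nontrivial components. The depth is $O(R\log n)$. The components on one level are disjoint, so their DFVS numbers sum to at most $\ell$ and their squared sizes sum to at most $n^2$. Both bounds follow. ∎

To *propagate* a label vector $c$ in an acyclic graph means to compute $\min_u\,(c(u)+\operatorname{dist}(u,v))$ for all vertices $v$. This takes $O(n^2)$ time for one vector.

**Lemma 4.8.** *Given a DFVS $X$, the problem 2SP reduces to propagating $O(|X|+1)$ label vectors in two acyclic graphs, with $O(n^2+n|X|^2)$ additional time.*

*Proof.* Compute a shortest $s$-$t$-path $P=(p_0,\dots,p_h)$. Let $\lambda_i$ be the weight of its prefix up to $p_i$, and let $\rho_j$ be the weight of its suffix from $p_j$. Let $G'$ be the graph without the arcs of $P$, where absent arcs have weight $\infty$. The second shortest path has weight
$$\min_{i<j}\ \big(\lambda_i+\operatorname{dist}_{G'}(p_i,p_j)+\rho_j\big). \tag{3}$$

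To see this, note first that each finite term describes an $s$-$t$-walk avoiding the arc $p_ip_{i+1}$. Conversely, a simple $s$-$t$-path other than $P$ avoids some arc $p_ap_{a+1}$. Let $p_j$ be its first vertex in $\{p_{a+1},\dots,p_h\}$, and let $p_i$ be its last earlier vertex on $P$. The piece between them lies in $G'$, and the pieces before and after weigh at least $\lambda_i$ and $\rho_j$.

We minimize (3) separately over two kinds of detours.

*Detours that meet $X$.* For each $x\in X$, propagate in $G'-X$ the weights of the arcs of $G'$ leaving $x$. In $O(n|X|^2)$ further time, we obtain the shortest paths from $x$ to all vertices that have no inner vertex in $X$. Running Floyd–Warshall on $X$ and combining the results gives all distances from $X$ in $G'$, within the same time.

The reversed graph gives all distances to $X$. For each $x$, prefix minima then yield
$$\min_{i<j}\big(\lambda_i+\operatorname{dist}_{G'}(p_i,x)+\operatorname{dist}_{G'}(x,p_j)+\rho_j\big)$$
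in $O(n)$ time.

*Detours that avoid $X$.* The set $X$ cuts $P$ into at most $|X|+1$ subpaths. For each subpath $Q$, propagate in $G'-X$ the labels
$$c_Q(v)=\min_{p_i\in Q}\big(\lambda_i+\operatorname{wt}_{G'}(p_i,v)\big),$$
and call the result $d_Q$. Forming all these labels takes $O(n^2)$ time.

Minimize $d_Q(p_j)+\rho_j$ over the $p_j\notin X$ that lie in $Q$ or after it. This covers every detour avoiding $X$. It also admits only pairs with $i<j$. Indeed, a nonempty path from $p_i\in Q$ to $p_j\in Q$ with $j\le i$ would close a cycle that avoids $X$. ∎

We speed up propagation with the detection-to-product technique of [VW18].

**Lemma 4.9.** *Let $\kappa\le1/6$ and $e>e_{\rm LNT}(3\kappa)$. In an acyclic graph with $n$ vertices and nonnegative weights, $L\le n^\kappa$ nonnegative label vectors can be propagated in $\widetilde O(n^{2+(e-2)/3})$ time.*

*Proof.* Replace $\infty$ by a sufficiently large polynomial bound. Cut a topological order into blocks of $r=\lceil n^{1/3}\rceil$ vertices, padding the last block, and process the blocks in order. Let $d_k$ be the result for vector $k$.

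For the current block $J$, we need the values
$$\mu_{kj}=\min_i\big(d_k(i)+\operatorname{wt}(i,j)\big)\qquad(k\in[L],\ j\in J),$$
where $i$ ranges over all earlier blocks. Given these, we finish $J$ directly in $O(Lr^2)$ time.

Determine all $\mu_{kj}$ by simultaneous binary search, in $O(\log n)$ rounds. In one round, we have thresholds $\theta_{kj}$ and must mark every pair with $\mu_{kj}<\theta_{kj}$.

For each earlier block $I$, solve the LNT instance on $I,J,[L]$ with these weights:

- $d_k(i)$ on the edge $ki$;
- $\operatorname{wt}(i,j)$ on the edge $ij$;
- $-\theta_{kj}$ on the edge $kj$ if the pair is unmarked, and $0$ otherwise.

If the answer is yes, inspect all $Lr^2$ triangles and mark the pairs found. This marks at least one new pair, so it happens at most $Lr$ times per round.

Overall, we make $\widetilde O((n/r)^2)$ calls. Since $L\le r^{3\kappa}$, each takes $\widetilde O(r^e)$ time, including error reduction. The inspections take $\widetilde O(nL^2r^2)\le\widetilde O(n^2)$ time. As $e>2$ by Lemma 3.2, the calls dominate. ∎

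*Proof of Theorem 1.1(b) and (c).* The lower bounds are Lemmas 3.2 and 4.6.

For the upper bounds, pad the graph to $N$ vertices and find a DFVS of size $\widetilde O(N^\kappa)$ by Lemma 4.7. Apply Lemma 4.8. Propagating each vector separately gives $e_{\rm 2SP}(\kappa)\le2+\kappa$.

For $\kappa\le1/6$, instead split the vectors into polylogarithmically many groups of at most $N^\kappa$ and use Lemma 4.9. The additional time in Lemma 4.8 is then $\widetilde O(N^2)$. This proves the last inequality of (b). Together with Proposition 3.5, it proves (c). ∎

Combining Theorem 1.1 with Observation 2.1 yields the following.

**Corollary 4.10.** *Consider 2SP parameterized by the DFVS number $\ell$.*

1. *Every $O(n^\gamma+\ell^\beta)$-time algorithm has $\gamma\ge2$. If $\gamma<\tau_\triangle$, then it also has $\beta\ge\gamma/(\gamma+1-\tau_\triangle)$.*
2. *For every sufficiently small $\eta>0$, there is an $O(n^{2+\eta}+\ell^\beta)$-time algorithm with $\beta=O(\eta^{-1/2}\log(1/\eta))$.*

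*Proof.* For the first part, apply Theorem 1.1(b) with $\kappa=\min\{1,\gamma/\beta\}$. This gives $\gamma\ge2$ and $\gamma\ge\tau_\triangle-1+\kappa$. If $\gamma<\tau_\triangle$, then $\kappa<1$, so $\kappa=\gamma/\beta$.

For the second part, apply Theorem 1.1(c) with $\kappa$ a small constant multiple of $\sqrt\eta/\log(1/\eta)$. ∎

## 5 Conclusion

The tight trade-offs of [HNN23] for strings, curves, and motion planning all follow from Orthogonal Vectors in moderate dimension. For 2nd Shortest Path, the trade-off is governed by Lopsided Negative Triangle, and its exponent approaches $2$ at least almost quadratically fast as $\kappa\to0$.

Several questions remain. Is $e_{\rm LNT}(\kappa)=2$ for some $\kappa>0$? By Theorem 1.1(b), this is equivalent to having a single $\beta$ that works for 2SP with every $\gamma>2$. Can the factor of three in that theorem be removed? Finally, can many independent Negative Triangle instances be solved faster together than one by one? The trade-off for the component size hinges on this question.
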